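\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newenvironment{proof}{\medskip {\bf Proof.}}{\hfill \rule{.5em}{1em}\par\medskip}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cS}{\mathcal S}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}

\begin{document}
\sloppy
\title{Holomorphic Forms, General Type, and\\ Bimeromorphic Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every small deformation of a compact complex 3-manifold of
general type is again of general type, and hence bimeromorphic to a K\"ahler
manifold, except possibly when $0\leq\chi(\cO)\leq 4$. No projectivity or
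K\"ahler hypothesis is made. The result covers every 3-fold of general type
with a smooth or Gorenstein minimal model.
\end{abstract}

Small deformations of a compact K\"ahler manifold are K\"ahler \cite{KS}.
LeBrun and Poon \cite{LP} and Campana \cite{Ca} discovered that the same is
not true of Fujiki's class $\mathcal C$, the class of manifolds bimeromorphic
to K\"ahler manifolds. Their examples are Moishezon\footnote{An irreducible
compact complex space is {\em Moishezon} if it is bimeromorphic to a projective
variety. It is of {\em general type} if some pluricanonical map of a
desingularization is generically finite. Spaces of general type are Moishezon,
but they need not be projective, even when they are smooth.} twistor spaces
with big anti-canonical bundle, and a small deformation destroys all their
non-constant meromorphic functions.

It is conjectured that this cannot happen when the {\em canonical} bundle is
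big: a small deformation of a compact complex manifold of general type should
be of general type. The problem appears in \cite[p.~201]{Su}, and is the smooth
case of a conjecture of Koll\'ar on degenerations \cite[Conjecture 4]{K2}.
For surfaces it was settled by Iitaka \cite{Ii}. In higher dimensions it is
known when the initial manifold is projective, by work of Koll\'ar and Mori
\cite{KM} and of Koll\'ar \cite{K1}, whose proofs run the minimal model program
on the central fiber. Siu's invariance of plurigenera \cite{Si} has also been
extended to families whose fibers are all K\"ahler \cite{LPWZ,HL} or all
Moishezon \cite{RT}. These results leave open the situation of \cite{LP}, in
which the central fiber is not K\"ahler and nothing is known about its
neighbors.

In this article we prove the conjecture for every 3-fold which satisfies one of
the conditions
$$b_1>0,\qquad p_g\geq 2,\qquad h^{2,0}\geq 4.$$
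These conditions are bimeromorphically invariant, so the manifold may be
obtained from its minimal model by an arbitrary sequence of blow-ups and
blow-downs. One of them holds whenever $\chi(\cO)\notin\{0,1,2,3,4\}$, and in
particular whenever the minimal model is smooth. We also prove Koll\'ar's
conjecture, in every dimension $n$, for degenerations with Moishezon components
in which a component of general type has canonical image of dimension at least
$n-2$. We do not settle the conjecture for the remaining 3-folds.

The method is as follows. Holomorphic forms survive a deformation for
Hodge-theoretic reasons, and enough of them produce a meromorphic function on
the family. The level surfaces of this function degenerate to subvarieties of
the central fiber, one of which is of general type. This degeneration need not
be K\"ahler, but the classification of surfaces, limit Hodge theory and a
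theorem of Persson and Pinkham \cite{PP} still force the level surfaces to be
of general type. Their pluricanonical maps then supply the missing meromorphic
functions. Fibering a manifold by means of its holomorphic forms is a standard
device of classification theory \cite{Ue}. Here it takes the place of a
polarization.

\bigskip

Let $\Delta$ be a disk about $0\in\C$, with coordinate $t$, and let
$\Delta^*=\Delta-\{0\}$. We shrink $\Delta$ freely. The canonical bundle is
denoted by $K$, and the plurigenera by $P_m$. Although our main interest is in
smooth families, the proof requires singular ones.

\begin{definition}
A {\em degeneration} is a proper surjective holomorphic map
$\pi:\cX\to\Delta$, with $\cX$ reduced and irreducible, which over $\Delta^*$
is a submersion of manifolds with connected fibers $X_t$. It is
{\em admissible} if
\begin{itemize}
\item every irreducible component of $X_0$ is Moishezon; and
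\item some irreducible component $W$ of $X_0$ is of general type.
\end{itemize}
\end{definition}

A one-parameter deformation of a manifold of general type is thus admissible.
As usual, a degeneration is {\em semistable} if $\cX$ is smooth and $X_0$ is a
reduced divisor with simple normal crossings. It is {\em Moishezon} if it is
bimeromorphic over $\Delta$ to a projective morphism. By Stein factorization,
it is Moishezon as soon as there is a meromorphic map
$\cX\dashrightarrow\Delta\times\CP_N$ over $\Delta$ which is generically finite
onto its image. We will use two known results about plurigenera.
\begin{itemize}
\item (Takayama \cite[Theorem 1.2]{Ta}; see also \cite{RT}.) If a degeneration
is Moishezon and $W$ is a component of $X_0$, then $P_m(W)\leq P_m(X_t)$ for
general $t$. By upper semi-continuity, this then holds for all $t\neq0$.
\item (Rao and Tsai \cite[Main Theorem 1.2(i)]{RT}.) In a smooth proper family
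over $\Delta$ whose fibers are all Moishezon, each $P_m(X_t)$ is constant.
\end{itemize}
Our task is therefore to show that suitable admissible degenerations are
Moishezon. We first check that admissibility survives the usual modifications.

\begin{lemma}\label{perm}
Let $\cX\to\Delta$ and $\cX'\to\Delta'$ be degenerations, and let $\cX'\to\cX$
be a surjective, generically finite, projective morphism covering a map
$t=\tau^k$. If $\cX$ is admissible, then so is $\cX'$.
\end{lemma}

\begin{proof}
Subvarieties of Moishezon varieties are Moishezon, and so are varieties which
are projective over them \cite{Ue}. Hence every component of $X'_0$ is
Moishezon. Some component of $X'_0$ maps onto $W$. It has the same dimension as
$W$, so it is generically finite over $W$, and is therefore of general type.
\end{proof}

In particular, resolution of singularities and semistable reduction
\cite{KKMS} allow us to make an admissible degeneration semistable without
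changing its non-central fibers.

We will also use the standard fact that, if $W$ is of general type, every
irreducible subvariety through a very general point of $W$ is of general type.
To see this, one passes to a smooth projective model and applies adjunction to
each of its countably many covering families of subvarieties.

Now let $\cX$ be a degeneration with $n$-dimensional fibers. Call meromorphic
functions $f_1,\ldots,f_k$ on $\cX$ {\em independent} if
$dt\wedge df_1\wedge\cdots\wedge df_k\not\equiv0$. After blowing up, which
changes the fibers $X_t$, $t\neq 0$, only bimeromorphically, we may assume that
$\cX$ is smooth and that
$$h=(\pi,f_1,\ldots,f_k):\cX\to\Delta\times(\CP_1)^k$$
is holomorphic. This map is proper and surjective. Its regular values with
$t\neq0$ form a set $U$ whose complement is a proper analytic subset.

\begin{definition}
A {\em leaf} of $(f_1,\ldots,f_k)$ is a connected component of a fiber of $h$
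over a point of $U$.
\end{definition}

The leaves are compact manifolds of dimension $n-k$. Since $h^{-1}(U)$ is
connected, they form a single smooth family over a connected finite cover of
$U$. Curves and surfaces keep their Kodaira dimension under deformation
\cite{Ii}, so if $n-k\leq2$ all the leaves have the same Kodaira dimension.

\begin{lemma}\label{slice}
Let $\cX$ be admissible, and let $f_1,\ldots,f_k$ be independent, with $k<n$.
Then there is an admissible degeneration whose non-central fibers are leaves of
$(f_1,\ldots,f_k)$.
\end{lemma}

\begin{proof}
By Lemma \ref{perm}, we may assume that $\cX$ is smooth and $h$ is holomorphic.
Choose a very general point $x\in W$ which lies on no other component of $X_0$.
Choose a holomorphic disk $\gamma:\Delta'\to\cX$ with $\gamma(0)=x$ and
$h(\gamma(s))\in U$ for $s\neq0$. The analytic set
$$\{(y,s)\in\cX\times\Delta'~|~h(y)=h(\gamma(s))\}$$
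is proper over $\Delta'$, and smooth over the punctured disk. Let $\cY$ be its
irreducible component containing the graph of $\gamma$. For $s\neq0$, the fiber
$Y_s$ is the leaf through $\gamma(s)$. Thus $\cY\to\Delta'$ is a degeneration.

The central fiber $Y_0$ is contained in $X_0$, so its components are Moishezon.
It also contains $x$. A component of $Y_0$ through $x$ must lie in $W$, and is
of general type because $x$ is very general.
\end{proof}

An admissible degeneration of curves has fibers of genus at least $2$, since
the arithmetic genus of a connected nodal curve is at least the genus of any of
its components. Lemma \ref{slice} therefore shows that
\begin{equation}\label{curves}
\mbox{\em one-dimensional leaves in an admissible degeneration have genus }\geq2.
\end{equation}

The corresponding assertion for surfaces is more delicate, because Kodaira
dimension is not lower semi-continuous in arbitrary non-K\"ahler degenerations
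\cite{Ni}. We will need to make the general fiber minimal while retaining
control of the central one.

\begin{lemma}\label{contract}
Let $\cS\to\Delta$ be an admissible degeneration of surfaces, with $\cS$
smooth. Suppose that a prime divisor $E\subset\cS$ cuts out a $(-1)$-curve
$E_t$ on $S_t$ for each $t\neq0$. Then there is an admissible degeneration
whose non-central fibers are obtained from the $S_t$ by blowing down the $E_t$.
\end{lemma}

\begin{proof}
After blowing up centers in $S_0$, we may assume that $E+S_0$ has simple normal
crossing support. Write the central fiber of the smooth surface $E\to\Delta$ as
$\sum m_jC_j$. By blowing up the curves $C_j$ in turn, we may also assume that
$C_j=E\cap V_j$ for distinct components $V_j$ of $S_0$.

Since $E_t^2=-1$, we have $\sum m_j\,(E\cdot C_j)=-1$. Choose positive rational
numbers $d_j$ with $\sum m_jd_j=1$. By Zariski's lemma, the kernel of the
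intersection matrix of the $C_j$ on $E$ is spanned by the vector $(m_j)$. The
vector $(d_j+E\cdot C_j)$ is orthogonal to this kernel, so some rational
combination of the $V_j$ has these intersection numbers with the $C_j$.
Clearing denominators and adding a multiple of $S_0$, we obtain an integer
$l>0$ and an effective divisor $\Gamma$, supported on $S_0$, such that
$$(\Gamma-lE)\cdot C_j=ld_j>0\quad\mbox{for all }j.$$
Thus $\cO(\Gamma-lE)|_E$ is ample over $\Delta$.

Let $\cS_1$ be the blow-up of the ideal $\cO(-lE)+\cO(-\Gamma)$. It agrees with
$\cS$ over $\Delta^*$. If $e$ and $g$ are local equations for $E$ and $\Gamma$,
then $(e^l,g)$ is a regular sequence along $E\cap\Gamma$, so $\cS_1$ is locally
given by
$$a\,g=b\,e^l,\qquad [a:b]\in\CP_1.$$
The equation $a=0$ defines a global Cartier divisor $A\subset\cS_1$, which maps
isomorphically onto the divisor $lE$. Its local equation is $a/b=e^l/g$, so its
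conormal bundle is the restriction of $\cO(\Gamma-lE)$, and is ample over
$\Delta$.

By the relative form of Grauert's criterion \cite{KnS,Fu}, an effective Cartier
divisor which is proper over $\Delta$ and has relatively ample conormal bundle
can be contracted fiber by fiber. We thus obtain a proper bimeromorphic
morphism $\cS_1\to\cS_2$ over $\Delta$ which contracts each curve $A_t$,
including $A_0$, to a point, and is an isomorphism elsewhere. The components of
the central fiber of $\cS_2$ are bimeromorphic to those of $\cS_1$, which is
admissible by Lemma \ref{perm}. Over $\Delta^*$, the normalization of $\cS_2$
is the usual simultaneous blow-down of a family of $(-1)$-curves. This
normalization is the required degeneration.
\end{proof}

Recall that a surface is of {\em class VII} if $b_1=1$ and $\kappa=-\infty$.
Such a surface carries no non-zero holomorphic 1-form or 2-form. Every other
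surface with $\kappa=-\infty$ is projective and has $p_g=0$ \cite{BHPV}. The
following result is the central step of the argument.

\begin{proposition}\label{surf}
The non-central fibers of an admissible degeneration of surfaces are either of
general type or of class VII.
\end{proposition}

\begin{proof}
The surfaces $S_t$, $t\neq0$, all have the same Betti numbers and plurigenera
\cite{Ii}. We exclude the other three possibilities in turn.

\medskip
Suppose first that $\kappa(S_t)=1$. For suitable $m$, the torsion-free coherent
sheaf $\pi_*K_{\cS}^m$ of a smooth model has rank at least $2$. The ratio of two
independent sections is a meromorphic function $f$ with
$dt\wedge df\not\equiv0$. On $S_t$ this function factors through the canonical
elliptic fibration. Its leaves are therefore elliptic curves, contradicting
(\ref{curves}).

\medskip
Suppose next that $\kappa(S_t)=-\infty$ and that $S_t$ is not of class VII, so
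that it is projective with $p_g=0$. We will show that the degeneration is
Moishezon. Make it semistable. The components of $S_0$ are then smooth
Moishezon surfaces, and hence projective. Steenbrink's theory, which requires
only that the components be K\"ahler, therefore applies
\cite{St}, \cite[Chapter 11]{PS}. It tells us that the sheaves $R^q\pi_*\cO$
are locally free, and that $H^2(S_t,\Q)$ has a limit mixed Hodge structure with
$\dim\mathrm{Gr}_F^p=h^{p,2-p}(S_t)$. Since $h^{2,0}=h^{0,2}=0$, this structure
is pure of type $(1,1)$, and $R^2\pi_*\cO=0$.

We claim that the restriction map
\begin{equation}\label{res}
H^2(\cS,\Q)=H^2(S_0,\Q)\longrightarrow H^2(S_t,\Q)
\end{equation}
is onto. The local invariant cycle theorem is not available, since $\cS$ need
not be K\"ahler, so we argue directly. Let $V$, $D$ and $T$ be the disjoint
unions of the components, the double curves and the triple points of $S_0$.
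The weight spectral sequence degenerates at $E_2$. It identifies the weight $0$
part of $H^2(S_t)$ with the cokernel of the signed restriction map
$\rho:H^0(D)\to H^0(T)$, and the weight $2$ part with the middle cohomology of
a complex
$$H^0(D)\longrightarrow H^2(V)\oplus H^0(T)\longrightarrow H^2(D).$$
The second component of the first arrow is $\pm\rho$, and the second arrow is
signed restriction on $H^2(V)$. By purity, the weight $2$ part is all of
$H^2(S_t)$, and $\rho$ is onto. Every class is therefore represented by a pair
$(a,0)$ with $a\in\ker(H^2(V)\to H^2(D))$. This kernel is the weight $2$
quotient of $H^2(S_0)$, and $a\mapsto(a,0)$ is the map induced by (\ref{res}).
The claim follows.

Fix $t\neq0$. Since $H^2(\cS,\cO)=0$, the claim and the exponential sequence
give a line bundle $L$ on $\cS$ whose restriction to $S_t$ is numerically
equivalent to an ample bundle, and so is ample. For large $m$, the bundle
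$L^m|_{S_t}$ is very ample and has no higher cohomology. Its sections therefore
extend to $\cS$, because $\Delta$ is Stein. The degeneration is thus Moishezon,
and Takayama's theorem says that $S_t$ is of general type. This is a
contradiction.

\medskip
Suppose finally that $\kappa(S_t)=0$. Take $\cS$ smooth, and choose a non-zero
section $s$ of some $K_{\cS}^m$. For small $t\neq0$, its restriction to $S_t$
is the pull-back of a nowhere vanishing section on the minimal model of $S_t$.
Take an irreducible component of the finite cover
$\{\xi\in K_{\cS}~|~\xi^m=s\}$, resolve its singularities, and take the Stein
factorization of its map to $\Delta$. By Lemma \ref{perm} this gives an
admissible degeneration. Its fibers are bimeromorphic to unramified covers of
the minimal models of the $S_t$, and $\xi$ trivializes the canonical bundles of
these covers. We may therefore assume that the minimal model of $S_t$ has
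trivial canonical bundle.

There is now a non-zero section $\Omega$ of $K_{\cS}$, and for small $t\neq0$
its zero set in $S_t$ is the exceptional set of the map to the minimal model.
After a base change and a resolution, each component of the divisor of $\Omega$
which dominates $\Delta$ cuts out a reduced irreducible curve on $S_t$ for
every $t\neq0$. The self-intersection and canonical degree of this curve do not
depend on $t$. If $S_t$ is not minimal, one of these components therefore
satisfies the hypothesis of Lemma \ref{contract}. Each application of that
lemma lowers $b_2(S_t)$. After finitely many steps and a semistable reduction,
we reach a semistable admissible degeneration with $K_{S_t}$ trivial.

Persson and Pinkham \cite{PP}, extending work of Kulikov \cite{Ku}, proved that
a semistable degeneration of surfaces with trivial canonical bundle, all of
whose central components are algebraic, is bimeromorphic over $\Delta$ to a
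semistable degeneration $\cS'$ with $K_{\cS'}$ trivial. Their theorem does not
assume that the total space is K\"ahler. A divisor which is contracted by a
bimeromorphic map to a manifold is bimeromorphically ruled. The component $W$
of general type is thus bimeromorphic to a component $W'$ of $S'_0$. But
adjunction shows that $-K_{W'}$ is the class of the double locus on $W'$, which
is effective or zero. Hence $W'$ is not of general type, a contradiction.
\end{proof}

We can now pass from the leaves back to the whole family.

\begin{proposition}\label{main}
Let $\cX\to\Delta$ be an admissible degeneration with fibers of dimension
$n\geq2$. Suppose that $\cX$ has $n-2$ independent meromorphic functions whose
leaves are not of class VII. Then the degeneration is Moishezon, and $X_t$ is
of general type for all small $t\neq0$.
\end{proposition}

\begin{proof}
Assume, as we may, that $\cX$ is smooth and $h$ is holomorphic. By Lemma
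\ref{slice} and Proposition \ref{surf}, some leaves are surfaces of general
type, and hence all of them are. The 5-canonical map of each leaf is therefore
birational onto its image \cite{BHPV}.

The sheaf $h_*K_{\cX}^5$ is coherent on $\Delta\times(\CP_1)^{n-2}$. Its fiber
at a general point $u$ is $H^0(h^{-1}(u),K^5)$. After shrinking $\Delta$, its
twist by $\cO(l,\ldots,l)$ is generated by finitely many global sections for
some $l$. These are sections of $K_{\cX}^5\otimes h^*\cO(l,\ldots,l)$ which
induce the 5-canonical map on a general leaf. Together with $h$, they define a
meromorphic map $\cX\dashrightarrow\Delta\times\CP_N$ which is generically
finite onto its image. The degeneration is thus Moishezon, and Takayama's
theorem gives the last assertion.
\end{proof}

It remains to find the functions. The first source of them is the canonical
system.

\begin{theorem}\label{canonical}
Let $\cX\to\Delta$ be a degeneration with fibers of dimension $n\geq2$, and
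suppose that every component of $X_0$ is Moishezon. Suppose that some component
$W$ is of general type, has $p_g>0$, and has canonical image of dimension at
least $n-2$. Then the degeneration is Moishezon over a smaller disk, and $X_t$
is of general type for all small $t\neq0$.
\end{theorem}

\begin{proof}
Semistable reduction replaces $W$ by a generically finite cover, which
satisfies the same hypotheses. We may therefore assume that $\cX$ is
semistable.

We recall the argument of Du Bois and Jarraud \cite{DJ}. All intersections of
components of $X_0$ are Moishezon manifolds, and so have Hodge decompositions.
The Mayer--Vietoris construction thus gives $H^q(X_0,\C)$ a mixed Hodge
structure with $\mathrm{Gr}_F^0=H^q(X_0,\cO)$. In particular,
$H^q(X_0,\C)\to H^q(X_0,\cO)$ is onto. This map factors through the stalk
$(R^q\pi_*\cO)_0$, so the base change map is onto for every $q$, and the
numbers $h^q(X_t,\cO)$ are constant near $t=0$. By duality,
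$h^0(X_t,K_{\cX}|_{X_t})$ is also constant. Every section of $K_{\cX}|_{X_0}$
therefore extends to $\cX$.

If $D\subset W$ is the double locus, then $K_{\cX}|_W\cong K_W(D)$. A
holomorphic $n$-form on $W$ is thus a section of $K_{\cX}|_W$ which vanishes
along $D$. It extends by zero to $X_0$, and from there to $\cX$. Choose $n-1$
such forms whose ratios define a map of rank $n-2$ on $W$, and extend them to
sections $\sigma_0,\ldots,\sigma_{n-2}$ of $K_{\cX}$. Since $t$ is a local
equation for $W$ at a general point, the functions $f_j=\sigma_j/\sigma_0$,
$1\leq j\leq n-2$, are independent. On a general leaf, the quotient
$$\sigma_0\,/\,(dt\wedge df_1\wedge\cdots\wedge df_{n-2})$$
is a non-zero holomorphic 2-form. The leaves are therefore not of class VII,
and Proposition \ref{main} applies.
\end{proof}

In dimension three a single function suffices, and forms of any degree can be
used to produce it. This gives our main result.

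\begin{theorem}\label{three}
Let $X$ be a compact complex 3-manifold of general type. Suppose that $X$, or
some connected finite unramified cover of $X$, satisfies
$$b_1>0\qquad\mbox{or}\qquad p_g\geq2\qquad\mbox{or}\qquad h^{2,0}\geq4.$$
Then every sufficiently small deformation of $X$ is of general type, and has
the same plurigenera as $X$. In particular, it belongs to the class
$\mathcal C$.
\end{theorem}

\begin{proof}
We begin with a smooth proper family $\cX\to\Delta$ with $X_0=X$, and show that
$X_t$ is of general type for small $t$. A finite unramified cover of $X$
extends to $\cX$, and such covers preserve Kodaira dimension \cite{Ue}. We may
therefore replace $X$ by a cover whenever we wish.

The Fr\"olicher spectral sequence of the Moishezon manifold $X$ degenerates at
$E_1$. By semi-continuity, the same is true of $X_t$ for small $t$, and the
Hodge numbers are constant. Hence every holomorphic $p$-form on $X$ extends to
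a section of $\Omega^p_{\cX/\Delta}$, and such a section is closed on each
fiber.

\medskip
If $p_g\geq2$, the canonical image of $X$ has dimension at least $1$, and
Theorem \ref{canonical} applies.

\medskip
If $h^{2,0}\geq4$, choose four sections of $\Omega^2_{\cX/\Delta}$ which are
linearly independent over $\C$ on each fiber. This bundle has rank $3$, so one
of the sections is a linear combination of the others with meromorphic
coefficients. These coefficients cannot all be constant on a general fiber.
One of them, say $f$, therefore satisfies $dt\wedge df\not\equiv0$.

A general leaf $F$ of $f$ is a smooth surface with trivial normal bundle in a
modification $\tilde X_t$ of $X_t$. A non-zero holomorphic 2-form of $X_t$
pulls back to $\tilde X_t$, and for general $F$ it gives a non-zero section of
the middle term of the sequence
$$0\to\Omega^1_F\to\Omega^2_{\tilde X_t}|_F\to\Omega^2_F\to0.$$
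Thus $F$ carries a non-zero holomorphic 1-form or 2-form. It is not of class
VII, and Proposition \ref{main} applies.

\medskip
If $b_1>0$, let $\alpha:X\to A$ be the Albanese map, and let
$d=\dim\alpha(X)\geq1$. Suppose first that $d\geq2$. We claim that some finite
unramified cover of $X$ has $p_g\geq2$, which reduces us to the first case. The
claim is bimeromorphically invariant, so in proving it we may take $X$ to be
projective.

If $d=3$ and $\alpha$ is birational onto its image, that image is of general
type, and so is not a translate of a subtorus. Its Gauss map is then
non-constant, and wedge products of 1-forms give two independent 3-forms on
$X$. Otherwise, either $d=3$ and $\alpha$ has degree at least $2$ onto its
image, or $d=2$ and the components of a general fiber are curves of genus at
least $2$. In both cases, $\alpha_*K_X$ has rank at least $2$ on $\alpha(X)$.
By a theorem of Lombardi, Popa and Schnell \cite{LPS}, there is an isogeny
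$\varphi:A'\to A$ for which $\varphi^*\alpha_*K_X$ is globally generated. This
sheaf then has at least two independent sections. These are holomorphic 3-forms
on the unramified cover $X\times_AA'$, which is connected because $\pi_1(X)$
maps onto $\pi_1(A)$. The claim follows.

Now suppose that $d=1$. Let $\theta_1$ be a section of $\Omega^1_{\cX/\Delta}$
which is non-zero on $X$, and let $F$ be a component of a very general fiber of
$\alpha$. Then $F$ is a smooth surface of general type, and the 1-form
$\theta_1$ on $X$ has no zeros at the points of $F$. All of $H^1(X,\C)$ is
pulled back from $A$, so it restricts to zero on $F$. Each section $\theta$ of
$\Omega^1_{\cX/\Delta}$ therefore has a holomorphic fiberwise primitive
$u_\theta$ on a tubular neighborhood of $F$ in $\cX$.

The map $(t,u_{\theta_1})$ is a submersion near $F$, and $F$ is a compact
component of one of its fibers. On a smaller neighborhood it is thus a proper
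submersion. Its fibers are small deformations of $F$, and so are surfaces of
general type. Each $u_\theta$ is constant on these compact fibers, and is
therefore a function of $t$ and $u_{\theta_1}$.

If $h^{1,0}\geq2$, choose $\theta_2$ linearly independent of $\theta_1$ on $X$.
Then $\theta_1\wedge\theta_2$ vanishes near $F$, and hence everywhere, so that
$f=\theta_2/\theta_1$ is a meromorphic function on $\cX$. If $h^{1,0}=1$, the
periods of $\theta_1$ on $X_t$ form a lattice $\Lambda_t\subset\C$ which varies
holomorphically. In this case we integrate from a holomorphic section of $\pi$
and use the Weierstrass function to define
$$f=\wp\Big(\int\theta_1\,;\,\Lambda_t\Big).$$
In either case $dt\wedge df\not\equiv0$, and near $F$ the function $f$ depends
only on $t$ and $u_{\theta_1}$. A general fiber of $(t,u_{\theta_1})$ is thus
bimeromorphic to a leaf of $f$. The leaves are therefore of general type, and
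Proposition \ref{main} applies once more.

\medskip
In every case, all fibers near $X$ are of general type, and hence Moishezon.
By the theorem of Rao and Tsai, their plurigenera are constant.

Finally, consider a deformation of $X$ over an arbitrary germ $(B,0)$, which we
may take to be reduced. Choose $m$ so that the $m$-canonical map of $X$ is
generically finite. The set
$$\{b\in B~|~P_m(X_b)\geq P_m(X)\}$$
is analytic. By what we have proved, it contains the germ of every curve
through $0$, so it is a neighborhood of $0$. Upper semi-continuity now shows
that $P_m$ is constant near $0$. By Grauert's theorem, the $m$-canonical forms
of $X$ extend, and all nearby fibers are of general type. Any point of a small
connected neighborhood of $0$ is joined to $0$ by a chain of holomorphic disks,
so the theorem of Rao and Tsai gives the constancy of all the plurigenera.
\end{proof}

\begin{corollary}
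Let $X$ be a compact complex 3-manifold of general type. Suppose that either
\begin{itemize}
\item $\chi(X,\cO)=c_1c_2/24$ is not one of the numbers $0,1,2,3,4$; or
\item $X$ is bimeromorphic to a projective 3-fold with nef canonical bundle
which is smooth, or more generally has Gorenstein terminal singularities.
\end{itemize}
Then every sufficiently small deformation of $X$ is of general type, and has
the same plurigenera as $X$.
\end{corollary}

\begin{proof}
If $X$ satisfies none of the three conditions of Theorem \ref{three}, then
$\chi(X,\cO)=1+h^{2,0}-p_g$, with $h^{2,0}\leq3$ and $p_g\leq1$. This number
lies between $0$ and $4$, which proves the first case. If $Y$ is a Gorenstein
minimal model of $X$, the Riemann--Roch theorem and Miyaoka's inequality
\cite{Mi} give
$$\chi(X,\cO)=-\frac{1}{24}\,K_Y\cdot c_2(Y)\leq-\frac{1}{72}\,K_Y^3<0,$$
so the second case follows from the first.
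\end{proof}

\noindent{\bf Remarks.}
\begin{itemize}
\item Theorem \ref{three} leaves the conjecture open for those 3-folds of
general type all of whose finite unramified covers have $b_1=0$, $p_g\leq1$ and
$h^{2,0}\leq3$. The minimal models of such 3-folds necessarily have
non-Gorenstein points. The argument stops here because Hodge theory no longer
provides a first meromorphic function on the family.
\item We do not know whether class VII can actually occur in Proposition
\ref{surf}. In our applications it is always excluded, either by a holomorphic
form on the leaves or because the leaves are already known to be of general
type.
\item The twistor spaces of \cite{LP} have no holomorphic forms of positive
degree, so that $\chi(\cO)=1$. A 3-fold of general type which behaved as they
do would therefore have to resemble them in having very few holomorphic forms.
\end{itemize}

\begin{thebibliography}{99}

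\bibitem{BHPV} W. Barth, K. Hulek, C. Peters and A. Van de Ven,
{\em Compact Complex Surfaces}, 2nd ed., Springer, 2004.

\bibitem{Ca} F. Campana, The class $\mathcal C$ is not stable by small
deformations, {\em Math. Ann.} {\bf 290} (1991), 19--30.

\bibitem{DJ} P. Du Bois and P. Jarraud, Une propri\'et\'e de commutation au
changement de base des images directes sup\'erieures du faisceau structural,
{\em C. R. Acad. Sci. Paris S\'er. A} {\bf 279} (1974), 745--747.

\bibitem{Fu} A. Fujiki, On the blowing down of analytic spaces,
{\em Publ. Res. Inst. Math. Sci.} {\bf 10} (1975), 473--507.

\bibitem{HL} Z. Hu and K. Liu, Invariance of log plurigenera in families of
compact K\"ahler manifolds, arXiv:2611.34933.

\bibitem{Ii} S. Iitaka, Deformations of compact complex surfaces II,
{\em J. Math. Soc. Japan} {\bf 22} (1970), 247--261.

\bibitem{KKMS} G. Kempf, F. Knudsen, D. Mumford and B. Saint-Donat,
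{\em Toroidal Embeddings I}, Lecture Notes in Math. {\bf 339}, Springer, 1973.

\bibitem{KnS} K. Knorr and M. Schneider, Relativexzeptionelle analytische
Mengen, {\em Math. Ann.} {\bf 193} (1971), 238--254.

\bibitem{KS} K. Kodaira and D. C. Spencer, On deformations of complex analytic
structures III, {\em Ann. of Math.} {\bf 71} (1960), 43--76.

\bibitem{K1} J. Koll\'ar, Deformations of varieties of general type,
arXiv:2101.10986.

\bibitem{K2} J. Koll\'ar, Moishezon morphisms, arXiv:2102.02614.

\bibitem{KM} J. Koll\'ar and S. Mori, Classification of three-dimensional
flips, {\em J. Amer. Math. Soc.} {\bf 5} (1992), 533--703.

\bibitem{Ku} V. Kulikov, Degenerations of K3 surfaces and Enriques surfaces,
{\em Math. USSR Izv.} {\bf 11} (1977), 957--989.

\bibitem{LP} C. LeBrun and Y.-S. Poon, Twistors, K\"ahler manifolds, and
bimeromorphic geometry II, {\em J. Amer. Math. Soc.} {\bf 5} (1992), 317--325.

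\bibitem{LPWZ} Y. Li, M. P\u{a}un, Z. Wang and X. Zhou, Psh variation of
singular K\"ahler--Einstein metrics and invariance of plurigenera for smooth
K\"ahler families, arXiv:2610.07826.

\bibitem{LPS} L. Lombardi, M. Popa and C. Schnell, Pushforwards of
pluricanonical bundles under morphisms to abelian varieties, arXiv:1705.01975.

\bibitem{Mi} Y. Miyaoka, The Chern classes and Kodaira dimension of a minimal
variety, {\em Adv. Stud. Pure Math.} {\bf 10} (1987), 449--476.

\bibitem{Ni} K. Nishiguchi, Degeneration of surfaces with trivial canonical
bundle, {\em Proc. Japan Acad. Ser. A} {\bf 59} (1983), 304--307.

\bibitem{PP} U. Persson and H. Pinkham, Degeneration of surfaces with trivial
canonical bundle, {\em Ann. of Math.} {\bf 113} (1981), 45--66.

\bibitem{PS} C. Peters and J. Steenbrink, {\em Mixed Hodge Structures},
Springer, 2008.

\bibitem{RT} S. Rao and I-H. Tsai, Invariance of plurigenera and Chow-type
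lemma, arXiv:2011.03306.

\bibitem{Si} Y.-T. Siu, Invariance of plurigenera, {\em Invent. Math.}
{\bf 134} (1998), 661--673.

\bibitem{St} J. Steenbrink, Limits of Hodge structures, {\em Invent. Math.}
{\bf 31} (1976), 229--257.

\bibitem{Su} D. Sundararaman, {\em Moduli, Deformations and Classifications of
Compact Complex Manifolds}, Pitman, 1980.

\bibitem{Ta} S. Takayama, On the invariance and lower semi-continuity of
plurigenera of algebraic varieties, {\em J. Algebraic Geom.} {\bf 16} (2007),
1--18.

\bibitem{Ue} K. Ueno, {\em Classification Theory of Algebraic Varieties and
Compact Complex Spaces}, Lecture Notes in Math. {\bf 439}, Springer, 1975.

\end{thebibliography}
\end{document}
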